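\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Zer}{Zero}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The size of the zero set of the multidimensional permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-dimensional matrix of order $n$ is \emph{$1$-polystochastic} if its elements are non-negative and all its line sums are $1$. For fixed odd $d\ge3$ and even $n$, Child and Wanless showed that the set of such matrices with zero permanent has dimension at least $cn^{3/2}$ and contains at least $n^{n^{3/2}(1/2-o(1))}$ permutation matrices. We raise these bounds to $(1-o(1))n^{d-1}$ and $2^{cn^{d-1}}$.

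We also prove upper bounds. If the largest odd divisor $m$ of $n$ is at least $n^{1/(d-1)+\eps}$, then the dimension is $(1+o(1))mn^{d-1}$ and the number of permutation matrices is $m^{(1+o(1))n^{d-1}}$. If $n$ is odd or a power of $2$, or $d$ is even, the dimension is at most $n^{d-1+1/(d-1)+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

The permanent of a square matrix is found by multiplying the elements along each diagonal and adding the results. Birkhoff's theorem implies that it is positive on every doubly stochastic matrix. The corresponding statement in higher dimensions is false, and in this paper we measure how badly it fails.

A \emph{$d$-dimensional matrix of order $n$} is a real array indexed by $\{0,\dots,n-1\}^d$. Fixing one coordinate gives a \emph{hyperplane}, and fixing all but one gives a \emph{line}. A \emph{diagonal} is a set of $n$ positions that meets each hyperplane once, and the \emph{permanent} $\per A$ is defined from the diagonals as above. Write $\Omega_1(d,n)$ for the polytope of non-negative matrices with all line sums equal to $1$. It has dimension $(n-1)^d$. Its $(0,1)$-matrices are the \emph{permutation matrices}, and form the set $\Lambda_1(d,n)$. They correspond to Latin hypercubes of dimension $d-1$, and their permanents count transversals.

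Let $\Zer_1(d,n)=\{A\in\Omega_1(d,n):\per A=0\}$. Its \emph{dimension} is the largest dimension of a polytope inside it. Let $Z(d,n)$ be the number of permutation matrices that it contains. Throughout, $m$ is the largest odd divisor of $n$.

For even $n$, Cavenagh and Wanless \cite{CaW} deduced from a construction of Maillet that $Z(3,n)\ge(m/e^2)^{n^2}$. That says nothing when $n$ is a power of $2$, so they gave a second construction, which works for all even $n$. Child and Wanless \cite{ChW} extended it as follows.

\begin{thm}\label{t:CW}
For fixed odd $d\ge3$ and even $n\to\infty$, we have $\dim\Zer_1(d,n)\ge cn^{3/2}$ for a constant $c>0$, and $Z(d,n)\ge n^{n^{3/2}(1/2-o(1))}$.
\end{thm}

In the other direction, Taranenko \cite{Tar} conjectured that $\Zer_1(d,n)$ is empty when $n$ is odd or $d$ is even. This includes Ryser's conjecture that Latin squares of odd order have transversals. Perezhogin, Potapov, Taranenko and Vladimirov \cite{PPTV} determined $\Zer_1(d,4)$ for all $d$. For large $n$, Kwan \cite{Kwan} showed that almost all Latin squares have transversals, and Montgomery \cite{MonR} showed that they all have partial transversals of length $n-1$. We know of no earlier non-trivial upper bound on $\dim\Zer_1(d,n)$ for large $n$.

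Our first result improves both parts of Theorem~\ref{t:CW}.

\begin{thm}\label{t:low}
For fixed odd $d\ge3$ and even $n\to\infty$,
\begin{align*}
\dim\Zer_1(d,n)&\ge\max\big\{1-o(1),\ m(1-1/m)^d\big\}\,n^{d-1},\\
\log_2Z(d,n)&\ge\Big\lfloor\frac{n-1}{d(d+1)}\Big\rfloor\Big(\frac n2\Big)^{d-2}.
\end{align*}
If $m\to\infty$, then also $Z(d,n)\ge m^{(1-o(1))n^{d-1}}$.
\end{thm}

Most of the paper is devoted to the following upper bounds.

\begin{thm}\label{t:up}
Fix $d\ge3$ and $0<\eps<1$. Put $K=\max\{m,n^{1/(d-1)+\eps}\}$ if $d$ is odd and $n$ is even, and $K=n^{1/(d-1)+\eps}$ otherwise. For all sufficiently large $n$,
\begin{enumerate}
\item[(a)] each matrix in $\Zer_1(d,n)$ has at most $(1+\eps)Kn^{d-1}$ non-zero elements, and
\item[(b)] $Z(d,n)\le K^{(1+\eps)n^{d-1}}$.
\end{enumerate}
\end{thm}

In a polytope of non-negative matrices, the support of a relative interior point contains the supports of all the other points. So (a) also bounds the dimension, and we obtain:

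\begin{cor}\label{cy:main}
Fix odd $d\ge3$ and $\eps>0$. As $n\to\infty$ through even integers with $m\ge n^{1/(d-1)+\eps}$,
\[\dim\Zer_1(d,n)=(1+o(1))\,mn^{d-1}\quad\text{and}\quad Z(d,n)=m^{(1+o(1))n^{d-1}}.\]
\end{cor}

The hypothesis excludes only $O(x^{1/(d-1)+\eps}\log x)$ even orders up to $x$. Theorem~\ref{t:up} also shows that if $n$ is odd or a power of $2$, then at most $n^{(1/2+o(1))n^2}$ of the $n^{(1+o(1))n^2}$ Latin squares of order $n$ lack a transversal.

The upper bounds use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Describing obstructions through the lattice generated by the edges follows Keevash and Mycroft \cite{KM}, and seeking algebraic structure in an arbitrary Latin square follows Montgomery \cite{MonR}. Absorbers for zero-sum sets in group tables were developed by M\"uyesser and Pokrovskiy \cite{MP}.

We prove Theorem~\ref{t:low} in \S\ref{s:low}. In \S\ref{s:abs} we build absorbers in an arbitrary polystochastic matrix. We use them in \S\ref{s:fan} to restrict the structure of matrices with zero permanent, and deduce Theorem~\ref{t:up} in \S\ref{s:up}. What remains open is described in \S\ref{s:end}.

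\section{Large subsets of the zero set}\label{s:low}

In this section $d$ is odd and $n$ is even. The coordinates of the positions in any diagonal add to
\begin{equation}\label{e:delta}
dn(n-1)/2\equiv n/2\pmod n.
\end{equation}
This is the Delta lemma used in \cite{CaW,ChW}. The case $t=1$ of our first lemma is the argument of those papers.

Suppose that $r\ge2$ and $tr(r-1)<n$. Call the sets $\{kr,\dots,kr+r-1\}$ with $0\le k<t$ \emph{blocks}. For a position $x$, define $y(x)\in\{0,\dots,n-1\}$ by $y(x)+x_2+\dots+x_d\equiv0\pmod n$. Let $X(t,r)$ be the set of positions for which $x_1$ and $y(x)$ are equal or lie in the same block.

\begin{lemma}\label{l:blocks}
The set $X(t,r)$ contains no diagonal.
\end{lemma}

\begin{proof}
The coordinate sum of $x$ is congruent to $x_1-y(x)$. In a diagonal, the $r$ positions belonging to one block contribute at most $r(r-1)/2$ in absolute value to $\sum(x_1-y(x))$. Positions in no block contribute $0$. As $tr(r-1)/2<n/2$, this contradicts \eqref{e:delta}.
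\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}]
First take $t=1$ and $r=\lfloor\sqrt n\rfloor$. Put $1/r$ in the $r^2n^{d-2}$ positions of $X(1,r)$ with $x_1<r$, put $1$ in its other positions, and put $0$ elsewhere. This matrix is polystochastic. Its elements equal to $1/r$ lie on $drn^{d-2}$ lines, and may be perturbed in any small way that preserves those line sums. By Lemma~\ref{l:blocks},
\[\dim\Zer_1(d,n)\ge(r^2-dr)n^{d-2}=(1-o(1))n^{d-1}.\]

Next take $r=d+1$ and $t=\lfloor(n-1)/(d^2+d)\rfloor$. Start from the permutation matrix with ones where $\sum x_i\equiv0\pmod n$. Write $x_i=2a_i+b_i$ with $b_i\in\{0,1\}$, and split the matrix into submatrices of order $n/2$ according to $b$. Those with $\sum b_i$ odd are zero. One with $\sum b_i=2\beta$ is the permutation matrix with ones where $\sum a_i+\beta\equiv0\pmod{n/2}$. For each block, let $a^*$ be its largest value of $a_1$, and interchange the hyperplanes $a_1=a^*$ and $a_1=a^*-\beta$ of this submatrix. Do so for every $b$ of even sum. Since $\beta\le r/2-1$, the result is a permutation matrix supported in $X(t,r)$.

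There are $t(n/2)^{d-2}$ vectors $a$ with $\sum a_i\equiv0\pmod{n/2}$ and $a_1=a^*$ for some block. Each determines a submatrix of order $2$, which now has its ones exactly where $\sum b_i$ is even. Complementing any collection of these submatrices preserves all line sums. A new one has $y(x)=x_1-\sum b_i$. This is in the same block as $x_1$, because $x_1$ exceeds the least member of its block by $d-1+b_1$. Lemma~\ref{l:blocks} gives the stated bound on $\log_2Z(d,n)$.

The bounds involving $m$ come from Maillet's construction. Let $q=n/m$. By \eqref{e:delta}, the positions with $\sum x_i\equiv0\pmod q$ contain no diagonal. They form $q^{d-1}$ submatrices of order $m$, which can be filled independently from $\Omega_1(d,m)$. This gives a polytope of dimension $q^{d-1}(m-1)^d$ containing $|\Lambda_1(d,m)|^{q^{d-1}}$ permutation matrices. Finally, Keevash \cite{Kee} showed that $|\Lambda_1(d,m)|=((1+o(1))m/e^{d-1})^{m^{d-1}}$.
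\end{proof}

\section{Switches and absorbers}\label{s:abs}

From now on $d\ge3$ is fixed, $n$ is large and $A\in\Omega_1(d,n)$. Implied constants may depend on $d$ and on any other fixed parameters.

Let $V$ be the union of disjoint copies $V_1,\dots,V_d$ of the index set. We call these \emph{parts}, and their elements \emph{points}. A \emph{tuple} consists of one point from each part. Its \emph{weight} is the corresponding element of $A$, and it is an \emph{edge} if its weight is positive. A \emph{matching} is a family of disjoint edges, and the union of a matching is \emph{matchable}. Thus $\per A>0$ if and only if $V$ is matchable. A set is \emph{balanced} if it meets all parts equally.

The edges through $j\le d-1$ given points from different parts have total weight $n^{d-1-j}$. In particular, each point is in an edge avoiding any given set of fewer than $n$ other points.

\begin{Def}
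Let $S,T,I$ be disjoint. We call $I$ a \emph{switch} between $S$ and $T$ if $I\cup S$ and $I\cup T$ are both matchable. An \emph{absorber} for $S$ is a switch between $S$ and $\emptyset$.
\end{Def}

Suppose that $I$ is a switch between $S\cup U$ and $T$, that $I'$ is a switch between $S'\cup U$ and $T'$, and that all seven sets are disjoint. Then $I\cup U\cup I'$ is a switch between $S\cup T'$ and $S'\cup T$. We call this \emph{gluing} along $U$.

Our absorbers come from the following \emph{$k$-template}, defined for $k\ge3$. Take black nodes $a_x,b_x$ for $x\in\mathbb Z_k$, and join $a_x$ to $b_{x+i}$ for $i=1,2,3$. This cubic graph is connected and vertex-transitive, so it is $3$-edge-connected \cite[\S3.3]{GR}. Subdivide $a_xb_{x+i}$ with a white node. Give the half at $a_x$ colour $i$, and the other half colour $i+1$, reduced modulo $3$ into $\{1,2,3\}$. For each colour $i$ with $3<i\le d$, join the black nodes to $2k$ distinct white nodes in colour $i$. We call all these coloured links \emph{wires}. Deleting two wires of the same colour leaves the template connected. Each colour is missing at exactly $k$ white nodes, and at each of them we attach a dangling link of that colour, called a \emph{leaf}.

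A \emph{labelling} assigns a point of $V_i$ to each wire and leaf of colour $i$. The leaves then carry $k$ tuples, under some fixed grouping, and each node sees one tuple. The \emph{weight} of the labelling is $n^{-\gamma}$ times the product of the weights of the tuples at the nodes, where $\gamma$ is the number of wires outside a spanning tree. In an injective labelling of positive weight, the wire labels form an absorber for the leaf labels. The black nodes supply one matching and the white nodes supply the other.

\begin{lemma}\label{l:temp}
Prescribe the labels of all leaves but one, and of $j\le2$ wires of a common colour. The labellings that comply have total weight $n^{-j}$.
\end{lemma}

\begin{proof}
Take a spanning tree that avoids the $j$ wires, rooted at the node with the free leaf. Label the other $\gamma-j$ wires outside the tree arbitrarily. Now sum over the label of the free leaf, and then over the labels of the tree wires, working away from the root. Each summation is a line sum of $A$, and removes the factor at one node. The total is $n^{\gamma-j}n^{-\gamma}$.
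\end{proof}

Suppose that some leaves have been labelled and at least three have not. A \emph{random extension} completes the labelling with probability proportional to weight. By Lemma~\ref{l:temp}, each new label is uniform in its part, and any two new labels of the same colour are independent. So with probability $1-o(1)$ they are distinct and avoid any given set of $o(n)$ points.

\begin{lemma}\label{l:red}
Let $S$ be a balanced set of bounded size and let $|F|=o(n)$. Then there are a tuple $u$ and a switch of bounded size between $S$ and $u$, both disjoint from $F\cup S$.
\end{lemma}

\begin{proof}
One random extension gives an absorber for $S\cup U$, where $U$ consists of three new tuples. Another gives an absorber for $U\cup u$, where $u$ is a new tuple. Glue along $U$.
\end{proof}

\begin{Def}
An \emph{$\ell$-fan} consists of a set $t$ of $d-1$ points from different parts, a set $N$ in the remaining part, and an absorber $I_z$ of size at most $\ell$ for $t\cup\{z\}$, for each $z\in N$. The sets $t$, $N$ and $I_z$ must be pairwise disjoint. The \emph{size} of the fan is $|N|$.
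\end{Def}

A $0$-fan is just a set of non-zero elements in a line. Our next lemma shows that one large fan creates switches everywhere.

\begin{lemma}\label{l:pig}
Fix $\ell$. There is a constant $C$ with the following property. Suppose that $|F|=o(n)$ and that $F$ is disjoint from an $\ell$-fan of size $D$, where $C\le D=o(n)$. Then, given at least $Cn/D$ disjoint non-empty balanced subsets of $F$ of size at most $4d$, some two have a switch of size at most $C$ that is disjoint from $F$.
\end{lemma}

\begin{proof}
Some $p\ge Cn/(4D)$ of the sets, say $S_1,\dots,S_p$, have the same size $dk$. In the $(k+2)$-template, put some $S_i$ on the first $k$ tuples of leaves and some $z\in N$ on one more leaf. Let $\omega$ denote the labels of the other $2d-1$ leaves. Call a labelling good if $\omega$ and the wire labels are distinct and avoid both $F$ and the fan. By considering random extensions and averaging over $\omega$, we find an $\omega$ whose good labellings, taken over all $i$ and $z$, have total weight at least $pD/(2n)$.

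Fix one of them of positive weight, using $S_i$ and $z$. Apply Lemma~\ref{l:temp} with the leaf carrying $z$ as the free leaf. For our $\omega$, the labellings that use $S_i$ have total weight at most $1$. Those that share a wire label with the fixed labelling have total weight $O(p/n)$. If $C$ is large, this leaves a good labelling of positive weight that has new wire labels and uses some $S_j$ and $z'$ with $j\ne i$.

We now have disjoint absorbers for $S_i\cup\{z\}\cup\omega$ and $S_j\cup\{z'\}\cup\omega$. Their union with $\omega\cup\{z,z'\}$ is the required switch, after adding $t\cup I_z\cup I_{z'}$ if $z\ne z'$.
\end{proof}

In the rest of this section we show that almost all points can be covered, with the uncovered ones confined to a very small set chosen in advance. Fix $0<\alpha\le1/(40d)$, and put $w=\lceil n^\alpha\rceil$ and $r=1+\lceil(d+12)/\alpha\rceil$.

\begin{lemma}\label{l:reg}
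Outside any set of $o(n/w)$ points there is a family $W$ of $rw$ disjoint tuples with the following property. Let $S$ be a balanced set of bounded size disjoint from $\bigcup W$, let $|F|=o(n)$, and exclude any $w/2$ or fewer members of $W$. Then $W$ has $r$ other members whose union with $S$ has an absorber of bounded size disjoint from $F$.
\end{lemma}

We call such a family a \emph{register}.

\begin{proof}
Let $W$ consist of independent uniformly random tuples $\omega(i,c)$, for $1\le i\le r$ and $1\le c\le w$. With probability $1-o(1)$ they are disjoint and avoid the given set.

In the $(r+1)$-template, prescribe the labels of $j\le2$ wires of one colour, and fix a tuple $u$. For $\mathbf c\in\{1,\dots,w\}^r$, let $Y_{\mathbf c}$ be the total weight of the complying labellings with leaves $u,\omega(1,c_1),\dots,\omega(r,c_r)$. By Lemma~\ref{l:temp}, $0\le Y_{\mathbf c}\le1$, and $Y_{\mathbf c}$ has mean $n^{-1-j}$ even after conditioning on all but one of its random tuples. Hence these variables are uncorrelated. Their average over the $\mathbf c$ with one specified coordinate therefore has variance at most $w^{1-r}\le n^{-d-12}$. There are $O(n^{d+3})$ such averages in all. By Chebyshev's inequality we can choose $W$ so that each is within $n^{-4}$ of its mean.

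Given $S$ and $F$, use Lemma~\ref{l:red} to find a tuple $u$ and a switch $I$ between $S$ and $u$, outside $F\cup\bigcup W$. Choose $\mathbf c$ and a labelling with probability proportional to weight. Each member of $W$ is used with probability $(1+o(1))/w$. A wire receives a given label, or the same label as another wire, with probability $O(1/n)$. So some choice is injective, uses no excluded member, and has no wire label in $F\cup S\cup I$. Glue along $u$.
\end{proof}

\begin{lemma}\label{l:nib}
If $F$ is balanced and $|F|=o(n)$, then some matching disjoint from $F$ covers all but at most $n^{1-1/(3d)}$ points of $V\setminus F$.
\end{lemma}

\begin{proof}
Put $x(e)=A(e)/n^{d-2}$ for edges disjoint from $F$. Every $v\notin F$ has degree $\sum_{e\ni v}x(e)=1-o(1)$. We first make these degrees equal. For a function $\phi$ on $V\setminus F$ that sums to zero on each part, define
\[(M\phi)(v)=\sum_{e\ni v}x(e)\sum_{u\in e}\phi(u).\]
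If the edges meeting $F$ were included, with $\phi=0$ on $F$, this would be exactly $\phi(v)$. Hence $\|M\phi-\phi\|_\infty=o(\|\phi\|_\infty)$. So $M$, followed by subtraction of the mean on each part, is invertible on these functions with inverse of norm $1+o(1)$. It follows that, for some $\phi=o(1)$, the weights $x(e)(1+\sum_{u\in e}\phi(u))$ have constant degree on each part. The constants agree because $F$ is balanced. Rescale to get weights $x'(e)=(1+o(1))x(e)$ with all degrees $1$.

Keep each edge independently with probability $\sqrt n\,x'(e)$. By Chernoff's bound, we can arrange that each point outside $F$ is in $\sqrt n\pm n^{1/3}$ kept edges and each pair is in at most $\log n$. Molloy and Reed \cite[Theorem 2]{MR} showed that, for large $\Delta$, a $d$-uniform hypergraph with degrees at most $\Delta$ and codegrees at most $\Delta^{1/10}$ splits into at most $\Delta+\Delta^{1-9/(10d)}\log^5\Delta$ matchings. The largest of these matchings suffices.
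\end{proof}

\begin{lemma}\label{l:cover}
Let $W$ be a register, and let $F\supseteq\bigcup W$ be balanced with $|F|\le n^{1-1/d}$. Then the union of $V\setminus F$ and some members of $W$ is matchable.
\end{lemma}

\begin{proof}
Put $\rho=n^{-1/(10d)}$ and $h=\lceil\rho n\rceil$. Form $R$ by taking each point outside $F$ independently with probability $\rho$. By McDiarmid's inequality, we can arrange that $R$ has at most $2h$ points in each part, and that for every point $v$ the edges through $v$ with all other points in $R$ have total weight at least $\rho^{d-1}n^{d-2}/2$. Enlarge $R$ outside $F$ to have exactly $2h$ points in each part. Any one point of $R\setminus\{v\}$ accounts for weight at most $(2h)^{d-3}$ of these edges. So $v$ is in such an edge avoiding any given $o(\rho^2n)$ other points.

Choose $R'$ outside $F\cup R$ with $2h$ points in each part. Montgomery \cite[Lemma 10.7]{MonT} constructed, for large $h$, a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\cup Y'$, where $|X|=3h$ and $|Y|=|Y'|=2h$, such that $X$ can be matched onto the union of $Y'$ and any $h$ elements of $Y$. For each $i$, identify $Y$ with $R\cap V_i$ and $Y'$ with $R'\cap V_i$. Let $\tau_1,\dots,\tau_p$ list the $2h$ tuples in a fixed partition of $R$, together with all tuples whose points have a common neighbour in $X$. Then $p=O(h)$.

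If $U\subseteq R$ has $u=o(h)$ points in each part, then $(R\cup R')\setminus U$ is a disjoint union of some of the $\tau_j$. To see this, take $h-u$ tuples of the partition that miss $U$, and apply the property of the graph in each part to what remains.

Next choose disjoint registers $W_1,\dots,W_{p-1}$ outside $F\cup R\cup R'$, and put $W_0=\emptyset$ and $W_p=W$. For $1\le j\le p$, split $W_{j-1}\cup\{\tau_j\}$ into $b$ groups of at most $3r^3$ tuples, where $r^2b\le w/2$. For every subfamily of every group, apply Lemma~\ref{l:reg} $rb$ times. This gives $rb$ absorbers, each for the union of that subfamily with $r$ members of $W_j$, such that no member of $W_j$ is used by two of them. There are $O(hw^2)=o(n)$ absorbers in all. We can therefore make them disjoint from each other, from the registers and from $F\cup R\cup R'$.

Set aside $F$, $R$, $R'$, the registers and the absorbers, and apply Lemma~\ref{l:nib}. It misses a balanced set of $o(\rho^2n)$ of the other points. Cover these greedily by edges whose other points lie in $R$. What remains of $R\cup R'$ is a disjoint union of some of the $\tau_j$, which we call active.

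For $j=1,\dots,p$ in turn, cover the uncovered members of $W_{j-1}$, and $\tau_j$ if it is active, one group at a time. Earlier groups have used fewer than $rb$ members of $W_j$, so one of the $rb$ absorbers for the required subfamily is available. Finally, each unused absorber is matchable by itself.
\end{proof}

\section{Fans in matrices with zero permanent}\label{s:fan}

Both parts of Theorem~\ref{t:up} will follow from the next result.

\begin{thm}\label{t:fan}
Fix $\ell\ge0$ and $\delta>0$, and let $n$ be large. Suppose that $D\ge n^{1/(d-1)+2\delta}$, and also that $D\ge(1+\delta)m$ if $d$ is odd and $n$ is even. If $\per A=0$, then some set of at most $n^{1+\delta}/D$ points meets every $\ell$-fan of size at least $D$.
\end{thm}

Put $s=n^{1+\delta}/D$ and $s'=s/\log^2n$. Throughout this section we assume that every set of at most $s$ points is disjoint from some $\ell$-fan of size at least $D$. Our aim is to show that $V$ is matchable. The assumption implies that $D\le n$, so
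\[n^\delta\le s\le n^{1-1/(d-1)-\delta}.\]

For $|F|=o(n)$, consider the integer vectors on $V\setminus F$ that have the same sum on every part. Let $G(F)$ be the quotient of this group by the subgroup generated by the edges disjoint from $F$. Balanced sets joined by a switch, all outside $F$, have the same class. The classes of tuples generate $G(F)$, and by Lemma~\ref{l:red} they form a finite set closed under addition. So every element is the class of a tuple, which can be chosen to avoid any $o(n)$ points. In particular $|G(F)|\le n^d$, and the natural map $G(F')\to G(F)$ is onto when $F\subseteq F'$ and $|F'|=o(n)$.

Start with $B=\emptyset$. Whenever adding at most $s'$ points to $B$ increases $|G(B)|$, add them. Each step at least doubles $|G(B)|$, so we stop with $|B|\le s'd\log_2n\le s/2$. Writing $G=G(B)$, we then have that
\begin{equation}\label{e:stable}
G(B\cup F)\to G\ \text{ is an isomorphism whenever }|F|\le s'.
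\end{equation}
A balanced set outside $B$ is \emph{null} if its class in $G$ is zero.

\begin{lemma}\label{l:null}
If $S$ is null, $|S|\le3d$ and $|F|\le s'/2$, then $S$ has an absorber of size $O(sn^{-\delta}\log n)$ disjoint from $B\cup F$.
\end{lemma}

\begin{proof}
Let $L\ge4d$ be a constant that bounds the switches in Lemma~\ref{l:pig}, and those in Lemma~\ref{l:red} for sets of size at most $4d$. We grow a set $X$, initially $B\cup F\cup S$, and a list of \emph{centres}, initially just $\emptyset$. A \emph{state} is a balanced set of at most $4d$ points outside $X$. It is \emph{reachable} if it has a switch of size at most $3L$ to some centre, disjoint from $X$.

Suppose that some reachable state $U$ and some set $E$ with $|E|\le2L$ are such that $U$ has no switch of size at most $L$ to a centre that avoids $X\cup E$. Then make $U$ a centre, and add to $X$ the sets $U$, $E$ and a switch showing that $U$ was reachable. Repeat this as long as possible.

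The centres are disjoint, and no two have a switch of size at most $L$ outside $X$. While $|X|\le s$ there is a fan of size $\lceil D/\log n\rceil$ outside $X$. By Lemma~\ref{l:pig}, the process stops after $O(n\log n/D)=O(sn^{-\delta}\log n)$ steps, with $|X\setminus B|\le s'$. By gluing, every centre has an absorber inside $X\setminus(B\cup F\cup S)$.

Now fix the final $X$. Let $U\cup T$ and $U\cup T'$ be states, where $U,T,T'$ are disjoint, and let $I$ be a switch of size at most $L$ between $T$ and $T'$ that avoids $X\cup U$. We claim that
\begin{equation}\label{e:inv}
U\cup T\text{ is reachable if and only if }U\cup T'\text{ is reachable}.
\end{equation}
Indeed, if $U\cup T$ is reachable then, since the process has stopped, it has a switch of size at most $L$ to a centre that avoids $X\cup I\cup T'$. Gluing along $T$ proves the claim.

For states $T,T'$ of size at most $3d$, write $T\sim T'$ if, for every tuple $u$ outside $X\cup T\cup T'$, both or neither of $T\cup u$ and $T'\cup u$ are reachable. By \eqref{e:inv} and Lemma~\ref{l:red}, we can replace any balanced subset of a state by a tuple avoiding any given bounded set, without affecting reachability. It follows that $\sim$ is an equivalence relation that respects reachability, and that each class contains tuples avoiding any given bounded set. It also follows that $T\sim T'$ implies $T\cup U\sim T'\cup U$, whenever these are disjoint unions of states and have size at most $3d$. So the classes form a commutative monoid, in which we add by taking the union of disjoint representative tuples. The identity is the class of $\emptyset$, and it contains every edge outside $X$.

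The sum of the classes of a list of tuples depends only on the multiset of their points. To show this, it suffices to check that the sum is unchanged when two tuples exchange their points in one part. That is clear for disjoint tuples. Otherwise, add a new edge to the list, and route the exchange through it by three exchanges between disjoint tuples.

Finally, Lemma~\ref{l:red} gives a tuple $u$ and a switch $I$ between $S$ and $u$, both outside $X$. The tuple $u$ is null, so it is zero in $G(X)$ by \eqref{e:stable}. Hence $u$ together with some edges outside $X$ has the same multiset of points as some other edges outside $X$. Thus $u\sim\emptyset$, and $u$ is reachable. It therefore has a switch of size at most $L$ to a centre that avoids $X\cup I$. Glue this to $I$ and to the absorber of that centre.
\end{proof}

\begin{lemma}\label{l:univ}
Let $W$ be a family of $p\le n^{\delta/7}$ disjoint tuples outside $B$. There is a set $J$ of at most $s$ points outside $B\cup\bigcup W$ which is an absorber for every null union of members of $W$.
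\end{lemma}

\begin{proof}
Write $G$ as a direct sum of non-trivial cyclic groups, with generators $g_i$ of orders $q_i$. Expand the coordinates of the class of each member of $W$ in binary. Given a subfamily with null union, we reduce the list of its classes to the empty list as follows. Split each class, one bit at a time, into terms $2^jg_i$. Whenever two terms have the same $i$ and $j$, merge them into $2^{j+1}g_i$. The terms that remain for $i$ form the binary expansion of $cq_i$ for some $0\le c\le p$. Merge them in increasing order to obtain $0$. Delete all zeros.

Each operation splits one term into two, merges two into one, or deletes a zero. There is a bound $P=O(p\log^2n)$ such that at most $P$ terms are created, and they all lie in a set of at most $P$ group elements that does not depend on the subfamily. For each $g$ in that set, choose $P$ pairs of new tuples $u,\bar u$ with classes $g,-g$. Then use Lemma~\ref{l:null} to choose a new absorber for every null union of at most three tuples taken from these and from $W$. This is possible because $P^6sn^{-\delta}\log n=o(s')$. Let $J$ be the union of the new tuples and absorbers.

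Given the subfamily, assign a different pair $u,\bar u$ to each created term. To each operation assign the tuple $\bar u$ of every term it creates, and the tuple $u$, or the member of $W$, of every term it consumes. The union of these tuples is null. So is each unused pair. The corresponding absorbers cover all these sets, and every other absorber is matchable by itself. The empty subfamily shows that $J$ is matchable.
\end{proof}

It remains to cover $B$ so that what is left is null. Fix an edge $\{o_1,\dots,o_d\}$ outside $B$. For $v\in V_i\setminus B$, let the \emph{value} $f(v)\in G$ be the class of $v-o_i$. The class of a balanced set is the sum of its values. Let $\mu_i(g)$ be the number of points of $V_i\setminus B$ with value $g$.

\begin{lemma}\label{l:unif}
For each $i$ we have $\sum_g\big|\mu_i(g)-n/|G|\big|=O(s)$. Also $|G|\le(1+o(1))n/D$.
\end{lemma}

\begin{proof}
Fix points outside $B$, one in each part other than $V_i$ and $V_j$, with values adding to $h$. They determine a doubly stochastic matrix, and a positive diagonal of it shows that
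\[\sum_g|\mu_i(g)-\mu_j(-h-g)|\le|B|.\]
Choosing the points among $o_1,\dots,o_d$ gives $h=0$. As $d\ge3$, all the functions $\mu_i(\pm g)$ are therefore within $O(s)$ of each other in the $1$-norm. Put $\lambda(h)=\sum_g|\mu_1(g+h)-\mu_1(g)|$. Letting one of the points vary shows that $\lambda(f(v))=O(s)$ for all $v\notin B$. Since $\lambda$ is even and subadditive, it is $O(s)$ on the set of differences of values in $V_1$. Outside that set, $\lambda\ge n$. So the set is closed under addition and contains every value, which means that it is $G$. Averaging over $h\in G$ proves the first claim.

Take a fan outside $B$ with $N\subseteq V_i$ and $|N|\ge D$. All points of $N$ have the same value $g$. Choose $z\in N$ uniformly, and an edge through $z$ with probability proportional to weight. The edge misses $B$ with probability $1-o(1)$. Condition on its points outside $V_i\cup V_j$, supposing that they miss $B$ and have values adding to $h$. Then the edge misses $B$ with probability at most $\min\{1,\mu_j(-h-g)/D\}$. By the first claim, $h$ is within $o(1)$ of uniform in total variation. Hence $1-o(1)\le n/(|G|D)$.
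\end{proof}

\begin{lemma}\label{l:sum}
If $F\supseteq B$ and $|F|=O(s)$, then there is a matching of $|B|$ edges whose union meets $F$ exactly in $B$ and has null complement.
\end{lemma}

\begin{proof}
An \emph{option} at $v\in B$ is an edge that meets $F$ only in $v$. Its \emph{value} is minus the sum of the values of its other points. Consider families of options that are pairwise disjoint outside $B$ and include at least one option at each $v\in B$. One can be built greedily. For such a family, let $I_v$ be the set of values at $v$, and let $\Sigma=\sum_{v\in B}I_v$ be their sumset. It suffices to find a family with
\begin{equation}\label{e:goal}
0\in\Sigma+\sum_{v\notin B}f(v).
\end{equation}

Choose a family that maximises $|\Sigma|$. Go through $B$ in order, keeping one option at each point, and further options only when they enlarge the partial sumset. This preserves $\Sigma$ and leaves at most $|B|+|G|$ options. Let $G_0$ be the stabiliser of $\Sigma$, let $q=|G/G_0|$, and use bars for images in $\bar G=G/G_0$. Kneser's theorem \cite{Kne} says that a sumset with trivial stabiliser has size at least $1+\sum(|A_i|-1)$, where the $A_i$ are its summands. Hence
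\begin{equation}\label{e:kneser}
\sum_{v\in B}(|\bar I_v|-1)<q.
\end{equation}
Now add options that enlarge some $\bar I_v$ for as long as disjointness allows. By maximality $\Sigma$ does not change, so \eqref{e:kneser} continues to hold and fewer than $q$ options are added. Let $F'$ be the union of $F$ and the final family. By Lemma~\ref{l:unif}, $|F'|=O(s)$. For $v\notin B$, put $\bar I_v=\{\bar f(v)\}$. For every point $v$, and every edge through $v$ whose other points avoid $F'$, minus the sum of the values of those points now lies in $\bar I_v$ modulo $G_0$.

For $T\subseteq\bar G$, let $N(T)$ be the set of $v\in V_1$ for which $\bar I_v$ meets $T$. We claim that, uniformly in $T$,
\begin{equation}\label{e:hall}
|N(T)|\ge n|T|/q-O(s^{d-1}/n^{d-2})=n|T|/q-o(1).
\end{equation}
There are $Q=\prod_{i\ge2}|V_i\setminus F'|$ ways to choose one point outside $F'$ from each of $V_2,\dots,V_d$. By Lemma~\ref{l:unif}, the function on $\bar G$ that counts the values in $V_i\setminus F'$ is a constant plus an error with sum zero and $1$-norm $O(s)$. In the convolution of these $d-1$ functions, all mixed terms vanish. So $Q|T|/q+O(s^{d-1})$ of the choices have their value sum in $-T$. Each of them extends to edges of total weight $1$, using only points of $N(T)$.

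On the other hand, let $\omega(v)$ be the weight of the edges through $v\in V_1$ whose other points avoid $F'$. Expand $\omega(v)$ by inclusion--exclusion. Every term is independent of $v$, except the one in which all $d-1$ other points lie in $F'$. That term has absolute sum $O(s^{d-1})$ over $v$. Since $\sum_v\omega(v)=Q$, we get $\sum_v|\omega(v)-Q/n|=O(s^{d-1})$. Thus $Q|T|/q\le Q|N(T)|/n+O(s^{d-1})$, which proves \eqref{e:hall}. The same argument applies in every part.

Suppose that $q\nmid n$. Consider the connected components of the hypergraph on $\bar G$ formed by the sets $\bar I_v$ with $v\in V_1$. If $T$ is a union of components, then applying \eqref{e:hall} to $T$ and its complement gives $|N(T)|-n|T|/q=o(1)$. This difference is additive over components, and has absolute value at least $1/q$ on a singleton component. Grouping the singleton components by its sign shows that there are $o(q)$ of them. Hence there are at most $q/2+o(q)$ components, and
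\[\sum_{v\in V_1}(|\bar I_v|-1)\ge q/2-o(q).\]
Adding this over the $d\ge3$ parts contradicts \eqref{e:kneser}.

So $q\mid n$, and by integrality \eqref{e:hall} holds without its error term. By Hall's theorem, we can choose an element of each $\bar I_v$ so that every element of $\bar G$ is chosen $n/q$ times in each part. The chosen elements add to $d(n/q)\sum_{g\in\bar G}g$. This is zero unless $d$ and $n/q$ are odd and $q$ is even. In that case $n$ is even and $|G|\ge q\ge n/m$, contradicting Lemma~\ref{l:unif} and $D\ge(1+\delta)m$. So \eqref{e:goal} holds modulo $G_0$. As $\Sigma+G_0=\Sigma$, it holds in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fan}]
Take $\alpha=\min\{\delta/8,1/(40d)\}$, and choose a register $W$ outside $B$. Let $J$ be given by Lemma~\ref{l:univ}. By Lemma~\ref{l:sum} there is a matchable set $M\supseteq B$ of size $O(s)$ that avoids $J\cup\bigcup W$ and has null complement. Apply Lemma~\ref{l:cover} with $F=M\cup J\cup\bigcup W$. Only $J\cup U$ is now uncovered, where $U$ is a union of members of $W$. We obtained $U$ from $V\setminus M$ by removing matchable sets outside $B$, so $U$ is null. Hence $J\cup U$ is matchable, and $\per A>0$.
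\end{proof}

\section{Upper bounds on the zero set}\label{s:up}

\begin{proof}[Proof of Theorem~\ref{t:up}(a)]
Let $\delta=\eps/2$ and $D_j=2^j(1+\delta)K$. By Theorem~\ref{t:fan} with $\ell=0$, there is a set $F_j$ of at most $n^{1+\delta}/D_j$ points such that each line contains fewer than $D_j$ edges disjoint from $F_j$. Take $F_j=\emptyset$ once $D_j>n$.

At most $D_0n^{d-1}$ edges miss $F_0$. Every other edge meets $F_j$ and misses $F_{j+1}$ for some $j\le\log_2n$. For each $j$ there are at most $|F_j|D_{j+1}n^{d-2}\le2n^{d-1+\delta}$ such edges. Together they number $o(Kn^{d-1})$.
\end{proof}

A permutation matrix has no large $0$-fans, so for (b) we need a supply of other fans. Call an absorber for an edge $e$ \emph{proper} if its two matchings can be chosen without using $e$. The next proof adapts Janzer's method for counting cycles without conflicts \cite{Jan}.

\begin{lemma}\label{l:proper}
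Fix $\eta,\delta>0$. There is an $\ell$ such that, for large $n$ and $A\in\Lambda_1(d,n)$, all but at most $\eta n^{d-1}$ edges have at least $n^{1-\delta}$ disjoint proper absorbers of size at most $\ell$.
\end{lemma}

\begin{proof}
We may assume that $\delta<1$. Fix an integer $k>2d/\delta$, and let $\ell$ be $2k$ times the number of wires and leaves in the $3$-template. Suppose that a set $E$ of more than $\eta n^{d-1}$ edges fails. For $e\in E$, let $F_e$ be the union of a maximal family of disjoint proper absorbers of size at most $\ell$. Then $|F_e|\le\ell n^{1-\delta}$, and $F_e$ meets every such absorber.

A \emph{step} from a tuple $x$ to a tuple $y$ is an injective labelling of the $3$-template with leaves $(x,y,e)$ or $(y,x,e)$, where $e\in E$ and no label is in $F_e$. Its \emph{mass} is its weight divided by $2n^{2d-2}$. If we allowed all edges $e$ and all labellings, the masses for fixed $x$ would form a probability distribution in which every other label is uniform. Let $M(x,y)$ be the total mass of the steps from $x$ to $y$. Then $M$ is symmetric with row sums at most $1$. Random extensions from each $e\in E$ show that its average row sum is at least $\eta/2$. Writing $T_j=\operatorname{tr}M^{2j}$, we get $T_k\ge(\eta/2)^{2k}$. By H\"older's inequality,
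\[T_{k-1}\le n^{d/k}T_k^{1-1/k}=O(n^{d/k})\,T_k.\]

Now $T_k$ is the total mass of the closed walks $x_0,x_1,\dots,x_{2k}=x_0$ of $2k$ steps. Call such a walk bad if two of its labels coincide, counting each $x_i$ once, or if a label lies in $F_e$ for the edge $e$ of some step. A shortest run of steps that exhibits the fault has between $2$ and $k+1$ steps. So, up to rotation and reflection, the first step has a label, other than those of $x_1$, in a set of $O(n^{1-\delta})$ points determined by the next $k$ steps.

Among these walks, those with $M^{k-1}(x_{k+1},x_0)\le n^{\delta/2}M^k(x_1,x_{k+1})$ have total mass at most
\[O(n^{-\delta})\,n^{\delta/2}\sum_{x_1,x_{k+1}}M^k(x_1,x_{k+1})^2=o(T_k).\]
The others have total mass at most
\[n^{-\delta/2}\sum_{x_0,x_1,x_{k+1}}M(x_0,x_1)M^{k-1}(x_{k+1},x_0)^2\le n^{-\delta/2}T_{k-1}=o(T_k).\]
Hence some closed walk of positive mass is not bad.

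The set $U$ of its labels is covered by the white nodes of the odd steps, together with the black nodes and the edges $e$ of the even steps. Exchanging odd and even gives a second matching. If $e$ is the edge of the first step, then only the second matching contains $e$. So $U\setminus e$ is a proper absorber for $e$ that misses $F_e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:up}(b)]
Since $Z(d,n)\le n^{n^{d-1}}$, we may assume that $K^{1+\eps}<n$. Put $D=2K$ and $\eta=\eps/(5d)$. Fix $0<\delta\le\eps/2$ small enough that $D$ and $n^{1+\delta}/D$ are both at most $n^{1-2\delta}$. Take $\ell$ from Lemma~\ref{l:proper}.

Let $H$ be the edge set of a permutation matrix with zero permanent, and let $F$ be given by Theorem~\ref{t:fan}. Form $H_0$ by keeping each edge independently with probability $\eta$. Let $H^*$ be the set of tuples that have at least $n^{1-\delta}/\log n$ disjoint absorbers of size at most $\ell$ whose matchings lie in $H_0$. Disjoint proper absorbers for an edge use disjoint sets of edges. So, by Lemma~\ref{l:proper} and Chernoff's bound, we can choose $H_0$ with $|H_0|\le2\eta n^{d-1}$ and $|H\setminus H^*|\le\eta n^{d-1}$.

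Each line contains fewer than $D$ members of $H^*$ that miss $F$. Otherwise we could greedily build an $\ell$-fan of size at least $D$ outside $F$. Let $H_1$ consist of the edges that meet $F$ or are not in $H^*$, so that $|H_1|\le2\eta n^{d-1}$.

Since $H_0$ determines $H^*$, we can recover $H$ from $F$, $H_0$, $H_1$ and one of at most $D$ choices for each remaining line in a fixed direction. There are at most $2^{dn}$ choices for $F$, and at most $(2n^{2\eta})^{n^{d-1}}$ for each of $H_0$ and $H_1$. Therefore
\[Z(d,n)\le(16Kn^{4\eta})^{n^{d-1}}\le K^{(1+\eps)n^{d-1}}.\qedhere\]
\end{proof}

\section{Concluding remarks}\label{s:end}

We expect that, for fixed odd $d\ge3$ and all large even $n$,
\[\dim\Zer_1(d,n)=\Theta(mn^{d-1})\quad\text{and}\quad\log Z(d,n)=\Theta\big(n^{d-1}\log(2m)\big).\]
Theorem~\ref{t:low} gives both lower bounds, but we have not proved the upper bounds when $m$ is small. For powers of $2$, our estimates for the dimension differ by a factor of $n^{1/(d-1)+o(1)}$, and those for $\log Z(d,n)$ by a factor of $O(\log n)$. The exponent $1/(d-1)$ comes from the need for the error term in \eqref{e:hall} to be $o(1)$.

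Child and Wanless \cite{ChW} also considered the Dow--Gibson conjecture. It asserts that $\per A\ge(n!/n^n)^{d-1}$ whenever $A$ is a convex combination of indicator matrices of diagonals. They disproved it for odd $d\ge3$ and $n\ge3$, and left even $d$ open. We note that it fails for all $d,n\ge3$. If $A$ is a counterexample in dimension $d$, put $A'(x,i)=A(x)/n$. Extending each diagonal by a uniformly random permutation shows that $A'$ is a convex combination of the required kind in dimension $d+1$. Since $\per A'=n!\,n^{-n}\per A$, it is again a counterexample.

\end{document}
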